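\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb,bm}

\newcommand{\dd}{{\rm d}}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\PP}{{\cal P}}
\newcommand{\PM}{{\cal P}_{\rm M}}
\newcommand{\PGW}{{\cal P}_{\rm GW}}
\newcommand{\EM}{E_{\rm M}}
\newcommand{\EEM}{{\cal E}_{\rm M}}
\newcommand{\HHM}{{\cal H}_{\rm M}}
\newcommand{\EGW}{E_{\rm GW}}
\newcommand{\HGW}{H_{\rm GW}}
\newcommand{\OGW}{\Omega_{\rm GW}}
\newcommand{\XGW}{\Xi_{\rm GW}}
\newcommand{\NN}{{\cal N}}
\newcommand{\vA}{v_{\rm A}}

\title{Sum rules and sharp bounds for the polarization of gravitational
waves from helical MHD turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Simulations of helical magnetohydrodynamic (MHD) turbulence in the early
universe give a frequency-integrated gravitational wave (GW) polarization
close to the fractional magnetic helicity.
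We derive the exact form of this relation for incompressible turbulence in the
limit of small Alfv\'en speed.
The magnetic field may be initially present and Gaussian, or driven by a force
that is white in time.
In the driven case we show that the GW spectrum is fixed by the equal-time
spectra of the field and of the force, however non-Gaussian the turbulence
becomes.
In both cases we obtain two sum rules, valid for any spectral shape.
At given energy spectra, the total GW energy does not depend on helicity, and
the net circularly polarized energy is linear in it.
The polarization is therefore a weighted mean of the fractional helicity times
a coefficient $C<1$, which we give explicitly.
For an initially present field whose spectrum rises no faster than $k^4$, we
prove that $48/55\leq C<256/(27\pi^2)$ and that neither constant can be
improved.
The integrated polarization then determines the mean helicity to $\pm5\%$
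without further knowledge of the spectrum.
For a Batchelor--Kolmogorov spectrum, the predicted polarization and GW
efficiency agree with published simulations to within $0.04$ and $4\%$,
respectively, with no fitted parameter.
}

\keywords{gravitational waves/sources, magnetohydrodynamics, primordial
magnetic fields}

\begin{document}
\maketitle

\section{Introduction}

A magnetic field in the radiation era emits gravitational waves (GWs) through
its anisotropic stress.
If the field is helical, the two circular polarizations carry unequal
power~\cite{CDK04,KGR05}.
A network of space-based detectors such as LISA and Taiji could measure this
asymmetry~\cite{Seto20,OPR21}, and so test parity violation near the
electroweak scale.
To interpret such a measurement, one must know how the GW polarization depends
on the helicity of a source whose spectrum is uncertain.

Early calculations used power law spectra and a model for the time
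correlations of the turbulence~\cite{KGR05,KK15,Ellis20}.
Direct simulations of magnetohydrodynamic (MHD) turbulence
followed~\cite{RP20,Kahn21}.
Roper Pol, Mandal, Brandenburg and Kahniashvili~\cite{RP22} simulated both
initially present and briefly driven fields, and found the empirical relation
$\PGW\approx\PM$ between the integrated GW polarization and the fractional
magnetic helicity.
For initially present fields, they also found that helicity hardly changes the
GW energy.
Their solvable one-dimensional model explains neither finding: it gives
$\PGW=2\PM/(1+\PM^2)$ and an energy proportional to $1+\PM^2$.

It was later shown that simulations of decaying turbulence are well described
by a stress that appears suddenly and then stays constant~\cite{RPCNS22}.
The work closest to ours is that of Midiri, Roper Pol, Salom\'e and
Caprini~\cite{Midiri26}.
They extend this constant-in-time model to helical, compressible and decaying
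sources, explain why it applies to subrelativistic turbulence, and compute the
polarization spectrum for smoothed broken power laws.
Furusawa and Tashiro~\cite{FT26} find, for two families of magnetic spectra,
that the GW intensity depends weakly on helicity and the Stokes parameter $V$
linearly.
Chabour et al.~\cite{Chabour26} show that the polarization vanishes linearly
at low frequencies.
A phase of growth by white-noise forcing was modelled in ref.~\cite{NSS18}.
For magnetic and velocity fields, these calculations factorize the four-point
function as if the field were Gaussian.

Here we replace the empirical relation of ref.~\cite{RP22} by an exact one.
Our main results are the sum rules~(\ref{sumrules}), which hold for arbitrary
energy and helicity spectra, and the optimal bounds~(\ref{bounds}).
They rest on equation~(\ref{spectrum}) for the GW spectrum.
Its first term is the known constant-in-time result.
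Its second term describes driven, fully nonlinear turbulence and needs no
statistical closure.
To our knowledge, this term, the sum rules and the bounds have not been given
before.
The angular kernel that we use is that of refs.~\cite{CDK04,KGR05}.
The link between the time regularity of a source and its GW spectrum was
studied in ref.~\cite{CDKS09}, and our treatment of the force follows the idea
behind Novikov's exact formula for the energy input of a white-in-time
force~\cite{Novikov65}.

Section~\ref{model} sets out the model and its hypotheses.
Section~\ref{results} derives the results and compares them with simulations.
Section~\ref{prospects} discusses the inference of helicity, and
section~\ref{conclusions} concludes.
Appendices~\ref{appA} and~\ref{appB} contain the longer derivations.

We use the comoving variables of ref.~\cite{RP22}.
The speed of light is one, conformal time is $t=1$ at generation, lengths are
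in units of the Hubble radius at that time, and energy densities are in units
of the radiation energy density.

\section{The model}
\label{model}

\subsection{Turbulence and gravitational waves}

We take the incompressible form of the MHD equations in the radiation era,
\begin{align}
\partial_t\bm u&=-\bm u\cdot\nabla\bm u-\nabla\varpi
+\tfrac34\bm J\times\bm B+\nu\nabla^2\bm u,\qquad \nabla\cdot\bm u=0,
\label{mom}\\
\dd\bm B&=\bm b\,\dd t+\dd\bm W,\qquad
\bm b=\nabla\times(\bm u\times\bm B-\eta\bm J),\qquad
\bm J=\nabla\times\bm B,
\label{ind}
\end{align}
where $\varpi$ is the reduced pressure, $\nu$ the viscosity, $\eta$ the
magnetic diffusivity and $\dd\bm W$ the driving.
The scaled strain starts with $h_{ij}=\partial_th_{ij}=0$ and obeys
\begin{equation}
(\partial_t^2-\nabla^2)h_{ij}=\frac{6}{t}\,\Pi_{ij},\qquad
\Pi_{ij}=\left(\tfrac43u_iu_j-B_iB_j\right)^{\rm TT},
\label{GW}
\end{equation}
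where TT is the transverse and traceless projection, with the uniform part
removed.

The GW energy $\OGW$ is the late-time average of
$\frac1{12}\bra{\partial_th_{ij}\,\partial_th_{ij}}$ over oscillations.
We write $\EGW^\lambda(k)$ for its spectrum in the circular polarization
$\lambda=\pm1$, and define
\begin{gather}
\EGW=\EGW^++\EGW^-,\qquad \HGW=\EGW^+-\EGW^-,\\
\OGW=\int\EGW\,\dd k,\qquad \XGW=\int\HGW\,\dd k,\qquad \PGW=\XGW/\OGW.
\end{gather}

\subsection{Initial and driven magnetic fields}

All fields have zero mean and are jointly statistically homogeneous and
isotropic, but need not be mirror symmetric.
Whatever its statistics, a solenoidal field $\bm X$ of this kind has the
spectral tensor
\begin{equation}
\Phi^X_{ij}(\bm k)=\frac{E_X(k)}{4\pi k^2}\sum_{s=\pm1}
\left[1+s\PP_X(k)\right]e^s_i e^{s*}_j,\qquad
i\hat{\bm k}\times\bm e^s=s\,\bm e^s,
\label{Phi}
\end{equation}
with unit vectors $\bm e^s$.
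Here $\frac12\bra{\bm X^2}=\int E_X\,\dd k$, and $\PP_X(k)\in[-1,1]$ is the
fractional helicity.
For the magnetic field we write $\EM(k,t)$ and $\PM(k,t)$.
We assume that spectra are ordinary functions, with finite $\int E_X\,\dd k$
and $\int E_X\,\dd k/k$.

At $t=1$ the fluid is at rest.
The initial field $\bm B_*$ is Gaussian, with spectra $E_*$ and $\PP_*$, and
it may vanish.
The driving $\bm W$ is a solenoidal Wiener process, which may also vanish.
Its increment $\dd\bm W$ is independent of the past, and has energy spectrum
$I(k,t)\,\dd t$ and fractional helicity $\PP_I(k,t)$.
This is the continuous-time form of the random electromotive force of
ref.~\cite{RP22}.
We do not assume that $\bm u$ or $\bm B$ is Gaussian for $t>1$.

\subsection{The limit of small Alfv\'en speed}
\label{limit}

Equations~(\ref{mom}) and~(\ref{ind}) are invariant under
\begin{equation}
(\bm u,\bm B,\bm W)(\bm x,t)\to\epsilon\,(\bm u,\bm B,\bm W)(\bm x/\epsilon,t),
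\qquad(\nu,\eta)\to\epsilon^2(\nu,\eta).
\label{scaling}
\end{equation}
This multiplies the Alfv\'en speed $\vA$ by $\epsilon$.
It preserves the Reynolds numbers and the ratios of the turnover, driving and
Hubble times.
We fix one solution and study the GWs of the rescaled solutions as
$\epsilon\to0$.
The turbulence stays equally nonlinear in this limit.

We need one regularity hypothesis on the fixed solution.
It\^o's formula gives
\begin{equation}
\dd(\Pi/t)=t^{-1}\dd M+D\,\dd t,\qquad
\dd M_{ij}=-(B_i\,\dd W_j+B_j\,\dd W_i)^{\rm TT},
\label{ito}
\end{equation}
where
\begin{equation}
D_{ij}=t^{-1}\left[\tfrac43\partial_t(u_iu_j)-B_ib_j-B_jb_i\right]^{\rm TT}
-t^{-2}\Pi_{ij}.
\end{equation}
The It\^o correction $\bra{\dd W_i\,\dd W_j}$ is uniform and proportional to
$\delta_{ij}$, so it has no TT part.
For a possibly complex TT field $Y$, let $E_Y^\lambda(k)$ be the spectrum of
its helicity-$\lambda$ part, normalized by
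$\sum_\lambda\int E_Y^\lambda\,\dd k=\bra{Y_{ij}Y_{ij}^*}$.
Define
\begin{equation}
\|Y\|^2=\frac32\sum_\lambda\int\frac{E^\lambda_Y(k)}{k^2}\,\dd k .
\label{norm}
\end{equation}
We assume that the solution is regular enough for equation~(\ref{ito}) to
hold, that
\begin{equation}
\int_1^\infty\|D(t)\|\,\dd t<\infty,
\label{hyp}
\end{equation}
and that the total energy of the spectrum~(\ref{spectrum}) below is finite and
nonzero.
These conditions do not involve $\epsilon$.

\section{Analytical results}
\label{results}

\subsection{GW spectrum of initial and driven fields}

Two source modes $\bm p$ and $\bm q$ emit a wave with $\bm k=\bm p+\bm q$.
Let $\gamma=\hat{\bm k}\cdot\hat{\bm p}$ and
$\beta=\hat{\bm k}\cdot\hat{\bm q}$.
For two pairs of spectra, labelled $X$ and $Y$, define
\begin{align}
G^\lambda[X,Y](k)=\frac{3}{8k}\iint_{|p-q|<k<p+q}\frac{\dd p\,\dd q}{pq}\,
&E_X(p)\left[1+\gamma^2+2\lambda\gamma\PP_X(p)\right]\nonumber\\
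\times\,&E_Y(q)\left[1+\beta^2+2\lambda\beta\PP_Y(q)\right].
\label{G}
\end{align}
The integrand is nonnegative.
We prove in appendix~\ref{appA} that, under the hypotheses of
section~\ref{model}, the GW spectrum in the limit $\epsilon\to0$ is
\begin{equation}
\EGW^\lambda(k)=G^\lambda[B_*,B_*](k)
+2\int_1^\infty\frac{\dd t}{t^2}\,G^\lambda[B(t),I(t)](k).
\label{spectrum}
\end{equation}
Precisely, the absolute difference between the true spectrum and
equation~(\ref{spectrum}), integrated over $k$ and divided by $\OGW$, tends to
zero.
In particular, $\PGW$ converges.
The rest of the paper concerns this limiting spectrum.

The physical reason is that a stress which changes slowly compared with the
wave period does not radiate.
Only its sudden appearance and the kicks $\dd M$ contribute.
Each kick is the product of the existing field and an independent increment,
so its power involves only two-point functions.
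All the nonlinear dynamics enters through $\EM(k,t)$ and $\PM(k,t)$.

\subsection{Sum rules for the energy and the chirality}

Fix $p<q$ and put $r=p/q$.
As $k$ increases from $q-p$ to $q+p$, the cosine
$\gamma=(k^2+p^2-q^2)/(2kp)$ increases from $-1$ to $1$, and $\beta$ stays
positive.
The components of $\bm k=\bm p+\bm q$ along and across $\bm k$ give
$k=p\gamma+q\beta$ and $p^2(1-\gamma^2)=q^2(1-\beta^2)$.
The second relation gives $\dd\beta=r^2\gamma\,\dd\gamma/\beta$, and the first
then gives $\dd k=p\,(1+r\gamma/\beta)\,\dd\gamma$.
Hence
\begin{equation}
\beta=\sqrt{1-r^2+r^2\gamma^2},\qquad
\frac{\dd k}{k}=\frac{r\,\dd\gamma}{\beta}.
\label{change}
\end{equation}
Both $\beta$ and the measure are even in $\gamma$.
Every term of equation~(\ref{G}) that contains the helicity of the mode $p$ is
odd in $\gamma$, and integrates to zero.
Since $\int_{-1}^1(1+\gamma^2)\,\dd\gamma=8/3$, what remains is
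\begin{equation}
\int_{q-p}^{q+p}\frac{\dd k}{k}
\left(1+\gamma^2+2\lambda\gamma\PP_X\right)
\left(1+\beta^2+2\lambda\beta\PP_Y\right)
=\frac{16r}{3}\left[\phi(r)+\lambda\PP_Y\right],
\label{key}
\end{equation}
where
\begin{equation}
\phi(r)=\frac38\int_0^1(1+\gamma^2)\left(\beta+\frac1\beta\right)\dd\gamma
=1+\frac{2}{35}r^4+\frac1{21}r^6+\cdots .
\label{phi}
\end{equation}
Appendix~\ref{appB} gives $\phi$ in closed form and shows that all its Taylor
coefficients are nonnegative.
Thus $\phi$ is increasing, and $\phi>1$ for $0<r<1$.
The region $p>q$ gives the same result with $X$ and $Y$ exchanged.

We now integrate equation~(\ref{spectrum}) over $k$.
The order of integration can be changed because the integrand is nonnegative.
Define
\begin{equation}
\NN(p,q)=E_*(p)E_*(q)+\int_1^\infty\frac{\dd t}{t^2}
\left[\EM(p,t)I(q,t)+I(p,t)\EM(q,t)\right].
\end{equation}
Let $\NN_\PP(p,q)$ be the same expression with each factor evaluated at $q$
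multiplied by its own fractional helicity.
Equation~(\ref{key}) gives the two sum rules
\begin{equation}
\OGW=8\iint_{p<q}\frac{\NN(p,q)}{q^2}\,\phi(p/q)\,\dd p\,\dd q,\qquad
\XGW=8\iint_{p<q}\frac{\NN_\PP(p,q)}{q^2}\,\dd p\,\dd q .
\label{sumrules}
\end{equation}
At given energy spectra, the total GW energy is therefore exactly independent
of helicity.
The chirality $\XGW$ is exactly linear in helicity, and in each pair of modes
only the one with the larger wave number contributes its handedness.
For driven fields, helicity can still affect $\OGW$ by changing the evolution
of $\EM(k,t)$.

Without driving, the second sum rule is a single integral,
\begin{equation}
\XGW=8\int_0^\infty\frac{\dd k}{k^2}\,\PP_*(k)\,E_*(k)\,\EEM(<k),\qquad
\EEM(<k)=\int_0^kE_*(p)\,\dd p .
\label{shell}
\end{equation}

\subsection{Degree of circular polarization}

The ratio of the sum rules is
\begin{equation}
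\PGW=C\,\overline\PP,\qquad
\overline\PP=\frac{\iint\NN_\PP\,q^{-2}}{\iint\NN\,q^{-2}},\qquad
C=\frac{\iint\NN\,q^{-2}}{\iint\NN\,\phi\,q^{-2}},
\label{law}
\end{equation}
with all integrals over $p<q$.
Here $\overline\PP$ is a mean of the fractional helicities with nonnegative
weights.
The coefficient $C$ depends only on the energy spectra, and $0<C<1$ because
$\phi>1$.
For an initial field with scale-independent helicity, as used in
ref.~\cite{RP22}, $\overline\PP=\PM$ and $\PGW$ is strictly proportional to
$\PM$.

The coefficient is confined to a narrow interval,
\begin{equation}
0.8727\ldots=\frac{48}{55}\;\leq\;C\;<\;\frac{256}{27\pi^2}=0.9606\ldots
\label{bounds}
\end{equation}
The upper bound holds for every initially present field without driving.
The lower bound holds, with or without driving, whenever $E_*/k^4$, $\EM/k^4$
and $I/k^4$ are nonincreasing in $k$, that is, when no spectrum rises faster
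than the Batchelor spectrum.
Without driving, only the condition on $E_*$ is needed.
Both constants are optimal among undriven fields that satisfy it.

The proofs use the moments $J(s)=\int_0^1r^s\phi(r)\,\dd r$.
Appendix~\ref{appB} shows that $J(0)=27\pi^2/256$ and $J(4)=11/48$.

\paragraph{Upper bound.}
Write $\phi=\sum_m\phi_mr^{m-1}$, where $m$ runs over the positive odd
integers and $\phi_m\geq0$.
Put $f(v)=E_*(e^v)$, which is integrable, and let $\hat f(\omega)$ be its
Fourier transform.
Then
\begin{align}
Q_m&\equiv\iint_{p<q}\frac{E_*(p)E_*(q)}{q^2}\,r^{m-1}\dd p\,\dd q
=\frac12\iint f(v)f(v')\,e^{-m|v-v'|}\,\dd v\,\dd v'\nonumber\\
&=\int\frac{\dd\omega}{2\pi}\,\frac{m\,|\hat f(\omega)|^2}{m^2+\omega^2}.
\end{align}
For $m>1$ and $\omega\neq0$ we have $m^2/(m^2+\omega^2)>1/(1+\omega^2)$, so
$Q_m>Q_1/m$.
It follows that
\begin{equation}
\frac1C=\sum_m\phi_m\frac{Q_m}{Q_1}>\sum_m\frac{\phi_m}{m}=J(0)
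=\frac{27\pi^2}{256}.
\end{equation}
To see that this is optimal, take $E_*=\min(k^4,1)$ for $k<L$ and zero beyond.
As $L\to\infty$, the numerator of $C$ is $\ln L+O(1)$ and its denominator is
$J(0)\ln L+O(1)$.
Hence $C\to1/J(0)$.

\paragraph{Lower bound.}
At fixed $q$, the function $\NN(rq,q)/r^4$ is nonincreasing in $r$, while
$\phi$ is increasing.
Chebyshev's integral inequality for the probability measure $5r^4\dd r$ on
$[0,1]$ gives
\begin{equation}
\int_0^1\NN(rq,q)\,\phi(r)\,\dd r\leq5J(4)\int_0^1\NN(rq,q)\,\dd r .
\end{equation}
Integrating with $\dd q/q$ yields $1/C\leq5J(4)=55/48$.
Equality holds for $E_*\propto k^4$ with a sharp cutoff.

\medskip
In particular, no initially present Gaussian field gives an integrated
polarization above $96.1\%$ in this limit, whatever its energy and helicity
spectra.
The Gaussian hypothesis on $\bm B_*$ cannot simply be dropped.
The one-dimensional field of ref.~\cite{RP22}, randomly rotated and
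translated, is homogeneous and isotropic and reaches $\PGW=1$.

\subsection{Distribution over frequencies}
\label{freq}

Let $\PP_0$ bound the absolute values of all the fractional helicities, and put
\begin{equation}
x=\frac{2\gamma\PP_X(p)}{1+\gamma^2},\qquad
y=\frac{2\beta\PP_Y(q)}{1+\beta^2},\qquad |x|,|y|\leq\PP_0 .
\end{equation}
A pair of modes contributes to $\EGW$ and $\HGW$ in proportion to $1+xy$ and
$x+y$, respectively, with the common factor $(1+\gamma^2)(1+\beta^2)$.
The ratio $(x+y)/(1+xy)$ is nondecreasing in each argument, so
\begin{equation}
|\HGW(k)|\leq\frac{2\PP_0}{1+\PP_0^2}\,\EGW(k).
\end{equation}
The one-dimensional law of ref.~\cite{RP22} is thus the upper envelope at a
single frequency.
It requires $\gamma=\beta=1$, which a narrow spectrum at $k_*$ approaches near
$k=2k_*$.

Stronger statements hold if all helicities have the same sign, say positive.
Let $\EGW^{(0)}$ be the spectrum obtained by setting them to zero at fixed
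energy spectra.
For every bounded nonincreasing weight $w(k)\geq0$,
\begin{equation}
\int w\,\EGW\,\dd k\leq\int w\,\EGW^{(0)}\,\dd k,\qquad
\left|\int w\,\HGW\,\dd k\right|\leq\PP_0\int w\,\EGW\,\dd k .
\label{lowpass}
\end{equation}

To prove this, fix $p<q$ and combine the points $\pm\gamma$, with $\gamma>0$,
so that $x,y\in[0,\PP_0]$.
By equation~(\ref{change}), the two points have the same measure and the same
common factor.
Their weights satisfy $w_-\geq w_+$, because $k$ increases with $\gamma$.
Their joint contributions to the energy and the chirality are proportional to
\begin{equation}
2w_++(w_--w_+)(1-xy)\qquad\text{and}\qquad 2w_+y+(w_--w_+)(y-x).
\end{equation}
The first expression is largest when $xy=0$, which proves the first
inequality.
The second inequality follows from $y\leq\PP_0$ and
$|y-x|\leq\max(x,y)\,(1-xy)$.

Taking $w$ to be a step function shows that helicity of one sign can only
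lower the GW energy below any given frequency.
Since the total is fixed, it moves energy to higher frequencies.
Equation~(\ref{lowpass}) also covers a stress switched on coherently as
$1-e^{-(t-1)/\tau}$ with $\tau\ll1$, which multiplies the spectrum by
$w=1/(1+k^2\tau^2)$.

\subsection{Comparison with numerical simulations}
\label{compare}

We approximate the initial spectrum of ref.~\cite{RP22} by
$E_*=A\,(k/k_*)^4$ below $k_*$ and $E_*=A\,(k/k_*)^{-5/3}$ above it.
Its energy is $\EEM=\frac{17}{10}Ak_*$.
Direct integration gives, for $z\geq0$,
\begin{equation}
\int f(v)f(v+z)\,\dd v=\frac{51}{280}A^2
\left(4e^{-5z/3}-\tfrac53e^{-4z}\right).
\end{equation}
We multiply this by $8e^{-z}\phi(e^{-z})$ or by $8\PM e^{-z}$, and integrate
over $z>0$.
With $J(5/3)=0.40973$ from appendix~\ref{appB}, the sum rules become
\begin{equation}
\OGW=\frac{51}{35}A^2\left[4J(\tfrac53)-\tfrac53J(4)\right]=1.832\,A^2,\qquad
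\XGW=\frac{17}{10}A^2\,\PM .
\end{equation}
The polarization and the efficiency $\chi=k_*\OGW^{1/2}/\EEM$ are therefore
\begin{equation}
\PGW=0.928\,\PM,\qquad \chi=0.796 .
\label{pred}
\end{equation}
Table~\ref{tab} compares these values with the five runs of ref.~\cite{RP22}
that have an initial field.\footnote{%
We compute the simulated $\chi$ from the energies in table~1 of
ref.~\cite{RP22}.
The text of that paper quotes a larger efficiency, $0.95$.}
They agree to within $0.04$ in $\PGW$ and $4\%$ in $\chi$.

\begin{table}[t]
\centering
\begin{tabular}{c|ccc|ccc}
& \multicolumn{3}{c|}{$\PGW$} & \multicolumn{3}{c}{$\chi$}\\
$\PM$ & ref.~\cite{RP22} & eq.~(\ref{pred}) & finite box
      & ref.~\cite{RP22} & eq.~(\ref{pred}) & finite box\\ \hline
0.19 & 0.18 & 0.176 & 0.185 & 0.768 & 0.796 & 0.777\\
0.55 & 0.54 & 0.510 & 0.530 & 0.777 & 0.796 & 0.781\\
0.80 & 0.77 & 0.743 & 0.762 & 0.791 & 0.796 & 0.786\\
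0.94 & 0.91 & 0.872 & 0.888 & 0.785 & 0.796 & 0.789\\
1.00 & 0.95 & 0.928 & 0.941 & 0.790 & 0.796 & 0.791
\end{tabular}
\caption{Published simulations of initially present fields, our prediction for
an infinite domain, and the rough finite-box estimate of
section~\ref{compare}.}
\label{tab}
\end{table}

The simulated ratios $\PGW/\PM$ lie between $0.95$ and $0.98$, and three of
them slightly exceed the upper bound~(\ref{bounds}).
The finite simulation domain can account for an excess of this size, as the
following rough estimate shows.
The smallest simulated wave number is $k_0\approx k_*/6$, so the range
$k<k_0/2$ is absent.
That range is nearly unpolarized~\cite{Chabour26}.
For $k\to0$ we have $\beta\to-\gamma$, and equation~(\ref{G}) gives
\begin{equation}
\EGW(0)=\left(\tfrac{14}{5}-2\PM^2\right)\int\frac{E_*^2}{p^2}\,\dd p
=\left(\tfrac{14}{5}-2\PM^2\right)\frac{34}{91}\,\frac{A^2}{k_*}.
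\end{equation}
Subtracting $\EGW(0)\,k_0/2$ from $\OGW$ gives the ``finite box'' columns.
These agree with the simulations to about $0.02$ in $\PGW$ and $1\%$ in $\chi$.

For the driven runs, a quantitative test needs the spectra throughout the
driving, and we have not made one.
Equation~(\ref{spectrum}) does reproduce a distinctive feature of those runs.
A force at $k_*$ acting on the magnetic spike at $k_*$ radiates only up to
$2k_*$, where the simulated spectra drop sharply.

\section{Prospects of inferring the magnetic helicity}
\label{prospects}

The redshift to the present multiplies $\OGW$ and $\XGW$ by the same factor,
so it does not affect their ratio.
For an initially present field whose spectrum rises no faster than $k^4$,
equations~(\ref{law}) and~(\ref{bounds}) give, for $\PGW\neq0$,
\begin{equation}
1.040<\overline\PP/\PGW<1.146 .
\end{equation}
The integrated polarization thus fixes the sign of the mean helicity, and its
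magnitude to $\pm5\%$.
This requires a measurement of the frequency range that carries most of the GW
energy.

The chirality alone also constrains the source.
Consider an initially present field with any spectrum and helicity of one
sign.
Its integral scale is $\xi_{\rm M}=\EEM^{-1}\int E_*\,\dd k/k$, and its
magnetic helicity is $\HHM=2\int\PP_*E_*\,\dd k/k$.
Then
\begin{equation}
|\XGW|\leq4\,\EEM\xi_{\rm M}\,|\HHM|-\HHM^2\leq4\,\EEM^2\xi_{\rm M}^2 .
\label{Xibound}
\end{equation}
To prove this, take $\PP_*\geq0$ and put $\mu(k)=\int_0^kE_*\,\dd p/p$, which
runs from $0$ to $\EEM\xi_{\rm M}$.
Since $\EEM(<k)\leq k\mu(k)$, equation~(\ref{shell}) gives
$\XGW\leq8\int\PP_*\,\mu\,\dd\mu$.
The constraints are $0\leq\PP_*\leq1$ and $\int\PP_*\,\dd\mu=\HHM/2$.
The integral is largest when $\PP_*=1$ on the uppermost interval of $\mu$ of
length $\HHM/2$, and this gives equation~(\ref{Xibound}).
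Narrow spectra with that helicity profile approach equality.
A measured $\XGW$ therefore sets a lower limit on $\EEM\xi_{\rm M}|\HHM|$ that
does not depend on the spectral shape.

\section{Conclusions}
\label{conclusions}

\subsection{Initially present fields}

The two regularities found for these fields in ref.~\cite{RP22} follow from
one symmetry.
When the emission of a pair of modes is summed over frequency, the helicity of
the longer-wavelength mode cancels.
The total GW energy is then independent of helicity, and the polarization is
linear in it.
The coefficient is close to one because $\phi(r)-1$ starts at order $r^4$.
It is always below $256/(27\pi^2)$, and it is at least $48/55$ for spectra that
rise no faster than $k^4$.

\subsection{Driven fields}

The same sum rules hold for nonlinear, non-Gaussian turbulence driven by a
white-in-time force.
We have shown $C<1$ in this case, and the stronger ceiling only without
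driving.
Equation~(\ref{spectrum}) can be tested with the magnetic spectra that
simulations already record.
It also shows that, at small Alfv\'en speed, the GWs in such models come from
the kicks of the force itself.
A magnetogenesis mechanism that acts smoothly over a light-crossing time may
therefore radiate quite differently.

\subsection{Range of validity}

The results assume incompressibility, the regularity conditions of
section~\ref{limit}, and the limit $\vA\to0$.
We have not proved a rate of convergence.
At finite $\vA$, the spectrum departs from equation~(\ref{spectrum}) at
$k\lesssim\vA k_*$~\cite{RPCNS22}, and a term that grows with the duration of
the source can appear~\cite{Midiri26}.
By analogy with the finite-box estimate, we expect corrections to $C$ of a few
per cent at $\vA\sim0.1$.
Sound waves are not covered, because their frequencies remain comparable to
those of the GWs.

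\appendix

\section{Derivation of the GW spectrum}
\label{appA}

\subsection{Amplitude of the outgoing waves}

Let $K$ be the operator that multiplies a Fourier mode by $k$, and let
$S=\Pi/t$.
The solution of equation~(\ref{GW}) satisfies
$\partial_th=6\int_1^t\cos[K(t-t')]\,S(t')\,\dd t'$.
Integration by parts gives
\begin{equation}
\partial_th=6K^{-1}\,{\rm Im}\left[e^{iK(t-1)}Z(t)\right],\qquad
Z(t)=\Pi(1)+\int_1^te^{-iK(t'-1)}\,\dd S(t').
\end{equation}
Under our hypotheses, $Z(t)$ converges in the norm~(\ref{norm}) to a limit $Z$.
The average over oscillations supplies a factor $1/2$, so that
\begin{equation}
\EGW^\lambda(k)=\frac{3}{2k^2}E_Z^\lambda(k),\qquad \OGW=\|Z\|^2 .
\end{equation}

Now apply the rescaling~(\ref{scaling}) and express the result in the
coordinates of the fixed solution.
All energies acquire a common factor $\epsilon^6$, as does the integral of
equation~(\ref{spectrum}), and we divide it out.
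The only other change is $K\to K/\epsilon$ in the phase.
By equation~(\ref{ito}), $Z=Z_0+Z_1$, with
\begin{equation}
Z_0=\Pi(1)+\int_1^\infty e^{-iK(t-1)/\epsilon}\,\frac{\dd M}{t},\qquad
Z_1=\int_1^\infty e^{-iK(t-1)/\epsilon}D(t)\,\dd t .
\end{equation}

\subsection{The slow part does not radiate}

Suppose first that $D$ equals a fixed field $Y$ on an interval of length $T$
and vanishes elsewhere.
Then
\begin{equation}
\|Z_1\|^2=\frac32\sum_\lambda\int\frac{\dd k}{k^2}\,E_Y^\lambda(k)
\left(\frac{2\epsilon}{k}\sin\frac{kT}{2\epsilon}\right)^2 .
\end{equation}
The last factor is at most $T^2$ and tends to zero for each $k>0$.
Hence $\|Z_1\|\to0$ by dominated convergence, and the same holds for finite
sums of such steps.
By equation~(\ref{hyp}), $D$ can be approximated by such sums in the norm
$\int\|\cdot\|\,\dd t$.
The phase factor is unitary, so the error in $Z_1$ is bounded by the
approximation error, uniformly in $\epsilon$.
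Therefore $\|Z_1\|\to0$ in general.

The Cauchy--Schwarz inequality, applied at each $k$ and then to the integral,
gives
\begin{equation}
\sum_\lambda\int\frac{3}{2k^2}\left|E_Z^\lambda-E_{Z_0}^\lambda\right|\dd k
\leq\|Z_1\|\left(2\|Z_0\|+\|Z_1\|\right).
\label{err}
\end{equation}
We show next that the spectrum of $Z_0$ is independent of $\epsilon$ and gives
equation~(\ref{spectrum}).
The right-hand side of equation~(\ref{err}) then tends to zero, which completes
the proof.

\subsection{The initial stress and the kicks}

The increment $\dd M$ has zero mean conditional on the past.
It is thus uncorrelated with $\Pi(1)$ and with earlier increments.
By the It\^o isometry~\cite{DPZ}, the phases drop out, and
\begin{equation}
E^\lambda_{Z_0}(k)=E^\lambda_{\Pi(1)}(k)
+\int_1^\infty t^{-2}E^\lambda_{\dd M(t)}(k),
\label{iso}
\end{equation}
where $E^\lambda_{\dd M}$ is proportional to $\dd t$.

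Fix $\bm k$ and write $\bm e=\bm e^\lambda(\hat{\bm k})$.
The helicity-$\lambda$ TT amplitude of a symmetric tensor is its contraction
with $e_i^*e_j^*$.
We have
$|\bm e^*\cdot\bm e^s(\hat{\bm p})|=\frac12(1+\lambda s\gamma)$, so by
equation~(\ref{Phi}) the scalar field $\bm e^*\cdot\bm X$ has spectral density
\begin{equation}
\varphi_X(\bm p)=\frac{E_X(p)}{8\pi p^2}
\left[1+\gamma^2+2\lambda\gamma\PP_X(p)\right].
\end{equation}
For independent fields $\bm X$ and $\bm Y$, the correlation function of a
product is the product of the correlation functions, whatever their
statistics.
The amplitude $2(\bm e^*\cdot\bm X)(\bm e^*\cdot\bm Y)$ of $X_iY_j+X_jY_i$
therefore has spectral density
$4\int\varphi_X(\bm p)\,\varphi_Y(\bm k-\bm p)\,\dd^3p$.
For a Gaussian field, Wick's theorem gives
$2\int\varphi_X(\bm p)\,\varphi_X(\bm k-\bm p)\,\dd^3p$ for the amplitude of
$X_iX_j$.

We multiply these densities by $4\pi k^2$ to obtain shell spectra, and then by
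$3/(2k^2)$.
With $\dd^3p=2\pi pq\,\dd p\,\dd q/k$, the results are $2G^\lambda[X,Y]$ and
$G^\lambda[X,X]$, respectively.
The first applies to $\dd M$, with $\bm X=\bm B(t)$ and $\bm Y=\dd\bm W$.
The second applies to $\Pi(1)$.
Inserting them in equation~(\ref{iso}) gives equation~(\ref{spectrum}).

\section{The function $\phi$ and its moments}
\label{appB}

In equation~(\ref{phi}), put $r=\tanh T$ and $\gamma=\sinh\theta/\sinh T$.
Then $\beta=\cosh\theta/\cosh T$ and $r\,\dd\gamma/\beta=\dd\theta$, so
\begin{align}
\frac{8r}{3}\,\phi(r)
&=\int_0^T\left(1+\frac{\sinh^2\theta}{\sinh^2T}\right)
\left(1+\frac{\cosh^2\theta}{\cosh^2T}\right)\dd\theta\nonumber\\
&=\left[1-\frac{5(1-r^2)^2}{8r^2}\right]{\rm artanh}\,r+\frac{5(1+r^2)}{8r}.
\end{align}
We expand ${\rm artanh}\,r=\sum_mr^m/m$ over the positive odd integers.
The terms in $1/r$ cancel, and $\phi=\sum_m\phi_mr^{m-1}$ with
\begin{equation}
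\phi_m=\frac38\left[\frac{9}{4m}-\frac{5}{8(m-2)}-\frac{5}{8(m+2)}\right]
=\frac38\,\frac{m^2-9}{m(m^2-4)} .
\label{coef}
\end{equation}
Thus $\phi_1=1$, $\phi_3=0$, and $\phi_m>0$ for $m\geq5$.

The moments are $J(s)=\sum_m\phi_m/(m+s)$.
In terms of the digamma function $\psi$, let
\begin{equation}
\Psi(s)=\sum_m\left(\frac1m-\frac1{m+s}\right)
=\frac12\left[\psi\left(\frac{1+s}{2}\right)-\psi\left(\frac12\right)\right].
\end{equation}
Then $\sum_m[(m+j)(m+s)]^{-1}=[\Psi(s)-\Psi(j)]/(s-j)$.
We have $\Psi(0)=0$, and $\Psi(\pm2)=1$ by telescoping.
The first form of equation~(\ref{coef}) now gives
\begin{equation}
J(s)=\frac{3}{8(s^2-4)}\left[(s^2-9)\frac{\Psi(s)}{s}+\frac{5s}{4}\right].
\end{equation}
As $s\to0$, $\Psi(s)/s\to\pi^2/8$, so $J(0)=27\pi^2/256$.
Since $\Psi(4)=4/3$, we obtain $J(4)=11/48$.
Finally,
$\Psi(5/3)=\frac32-\frac{\pi}{4\sqrt3}-\frac34\ln3+\ln2=0.91574$, which gives
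$J(5/3)=0.40973$.

\end{document}
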